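# Log-convexity is the exact condition for barrier optimality in de Finetti's dividend problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a real Lévy process whose large upward jumps are integrable. Let ν be the Lévy measure of its downward jumps and q the discount rate. We prove that if y ↦ q + ν(y,∞) is log-convex, then de Finetti's value function is concave and a barrier strategy is optimal. This holds for finite and infinite horizons, with or without a cap on the dividend rate. Conversely, no weaker condition on (ν,q) guarantees barrier optimality. We also construct smooth claim densities, arbitrarily close to the exponential, for which no strategy with finitely many bands is optimal.

## 1. Introduction

### 1.1 The problem

Let X be a Lévy process with X₀ = 0, its usual filtration, and generator

$$\Gamma\varphi(x)=\gamma\varphi'(x)+\tfrac12\sigma^2\varphi''(x)+\int\big(\varphi(x+z)-\varphi(x)-z\varphi'(x)1_{|z|\le1}\big)\,\Pi(dz).$$

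We always assume $\int_{(1,\infty)}z\,\Pi(dz)<\infty$, since otherwise the value of the uncapped problem is infinite. Fix q > 0 and put ν(B) = Π(−B) for B ⊂ (0,∞). Define

$$K(y)=q+\nu(y,\infty),\qquad \overline X_t=\sup_{s\le t}X_s,\qquad C=E\int_0^\infty qe^{-qt}\,\overline X_t\,dt<\infty .$$

Fix a cap ρ ∈ (0,∞] on the dividend rate. A *strategy* for initial capital x ≥ 0 is an adapted, nondecreasing, right-continuous process L with $L_{0-}=0$ and $\Delta L_t\le(x+X_{t}-L_{t-})^+$. If ρ < ∞, we also require that L₀ = 0 and that L is ρ-Lipschitz. The surplus is U = x + X − L and the ruin time is $\tau=\inf\{t:U_t<0\}$. For a horizon T ∈ (0,∞] put

$$J_T(x,L)=E\int_{[0,\tau\wedge T]}e^{-qt}\,dL_t,\qquad V(T,x)=\sup_L J_T(x,L).$$

The classical problem is T = ρ = ∞.

Let β be a deterministic càdlàg function with values in [0,∞], and put $Y_t=x+X_t-\beta(t)$. The *barrier strategy* $L^\beta$ is defined as follows.

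* If ρ = ∞, it is the reflection $L^\beta_t=\sup_{s\le t}Y_s^+$.
* If ρ < ∞, it is the refraction: the unique nondecreasing ρ-Lipschitz L with L₀ = 0 and

$$L'=\rho\ \text{ a.e. on }\{L<Y\},\qquad L'=0\ \text{ a.e. on }\{L>Y\}.\tag{1}$$

A barrier is *optimal* if $J_T(x,L^\beta)=V(T,x)$ for every x ≥ 0.

### 1.2 Previous results

**One-sided jumps, T = ρ = ∞.** For spectrally negative X, Loeffen [13], building on [2], proved that a barrier is optimal if ν has a completely monotone density. Kyprianou, Rivero and Song [12] weakened this to a log-convex density. Loeffen and Renaud [14] weakened it to a log-convex tail, which is the best previous condition on ν known to me. For spectrally positive X a barrier is always optimal [5]. All these proofs use scale functions.

**Two-sided jumps.** Noba [16] solved the different problem in which capital injections prevent ruin. For the problem with ruin, [18] and [17] state barrier optimality for certain upward jumps, when the downward density is completely monotone or log-convex respectively. The argument in [17] uses a formula h(x)/h′(b) for the value of a barrier which omits the overshoot above b. For example, for a drift plus upward jumps and x = b = 0, it gives 1/Φ, where $\log Ee^{\Phi X_1}=q$. The true value is EX₁/q > 1/Φ.

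**Capped rates.** Kyprianou, Loeffen and Pérez [11] proved that refraction is optimal for spectrally negative X with a completely monotone Lévy density. They noted that their method does not appear to reach the weaker conditions of [12, 14].

**Finite horizon.** A time-dependent barrier is optimal for Brownian motion with drift (De Angelis and Ekström [6]) and for renewal models with exponential claims (Miao [15]). Miao also shows that, among claim laws with continuous nondecreasing hazard rate, only the exponential guarantees an optimal barrier.

**Bands.** In the Cramér–Lundberg model a band strategy is always optimal [8, 4]; see also [3]. Azcue and Muler [4] gave an example with two bands. Albrecher and Garcia Flores [1] found one with four bands numerically.

### 1.3 New results

**Theorem 1 (sufficiency).** *Suppose K is log-convex on (0,∞), and let ρ ∈ (0,∞]. For every T ∈ (0,∞], the function V(T,·) is concave on [0,∞). Put b(0) = 0 and*

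$$b(T)=\sup\{x>0:\partial_x^+V(T,x)>1\},\qquad \sup\emptyset=0 .$$

*Then b is nondecreasing and bounded by C, and the barrier β(t) = b(T − t) is optimal for horizon T. In particular, the constant barrier b(∞) is optimal for T = ∞.*

*When ρ = ∞, the level b(∞) is the smallest maximizer over a ≥ 0 of*

$$M(a)=E\int_{[0,\theta_a]}e^{-qt}\,d\overline X_t-a,\qquad \theta_a=\inf\{t:\overline X_t-X_t>a\}.$$

Sums of log-convex functions are log-convex, so the hypothesis holds if ν = 0 or if the tail of ν is log-convex. The theorem therefore covers stable processes of index greater than one. It also covers variance gamma, CGMY, normal inverse Gaussian and Kou processes with $EX_1^+<\infty$. For ρ < ∞ or T < ∞ it goes beyond the results above even for spectrally negative X.

**Theorem 2 (necessity).** *Let ν be any Lévy measure on (0,∞), let q > 0, and take ρ = ∞. The following are equivalent.*

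1. *K is log-convex.*
2. *For every X with downward jump measure ν and every finite horizon, some barrier, possibly time-dependent, is optimal.*
3. *For every deductible d > 0 and premium rate c > 0, some constant barrier is optimal for T = ∞ in the Cramér–Lundberg model with Lévy tail y ↦ ν(d + y,∞).*

Letting q ↓ 0 shows that these properties hold for all q > 0 exactly when the Loeffen–Renaud condition holds. Theorem 2 characterizes when ν *guarantees* an optimal barrier. An individual process can have an optimal barrier without log-convexity [13, Section 6].

**Theorem 3 (arbitrary band structures).** *Let O and P be disjoint open subsets of (0,1), let n ∈ ℕ and ε > 0, and take ρ = ∞. There exist q > 0 and a Cramér–Lundberg model with positive safety loading such that:*

* *its Lévy density is smooth, equals $e^{-y}$ for y ≥ 3, and is within ε of $e^{-y}$ in Cⁿ[0,∞);*
* *V = V(∞,·) is smooth on [0,∞), and*
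$$\{V'>1\}=O,\qquad \{(\Gamma-q)V<0\}=P\cup(1,\infty).$$

*If O and P both accumulate at 1, no strategy with finitely many bands is optimal for all initial capitals.*

Thus no finite number of Loeffen's inequalities $(-1)^j\mu^{(j)}\ge0$ on the Lévy density μ implies even that finitely many bands suffice.

The key to Theorem 1 is a lattice lemma which derives concavity in capital from monotonicity of the marginal value in the horizon. We then use a Markov chain approximation, in the spirit of [10]. No scale functions or smooth fit are needed.

## 2. Concavity on the lattice

Let $(p_j)$ be a probability distribution on ℤ ∪ {−∞} with $p_{-\infty}>0$, and let 0 ≤ α ≤ p₀. At each step the surplus moves by j with probability $p_j$, where −∞ means killing. A part α of the probability p₀ is an *opportunity*, at which a controller with surplus i ≥ 1 may pay out one unit. Ruin occurs when the surplus is negative.

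Let $V_n(i)$ be the optimal expected payout in n steps, and put $D_n(i)=V_n(i)-V_n(i-1)$. Then $V_0=0$, $V_n(i)=0$ for i < 0, and

$$V_{n+1}(i)=\sum_{j\in\mathbb Z}p_jV_n(i+j)+g(D_n(i))1_{i\ge1}\quad(i\ge0),\qquad g(s)=\alpha(1-s)^+.\tag{2}$$

Put $F(k)=p_{-\infty}+\sum_{j\in\mathbb Z,\ j\le-k}p_j$ for k ∈ ℤ, and F(−∞) = 1.

**Lemma 4.** *We have $0\le D_n\le D_{n+1}$. If $F(k+1)^2\le F(k)F(k+2)$ for all k ≥ 1, then each $D_n$ is nonincreasing on {1, 2, …}.*

*Proof.* By (2), $D_{n+1}(0)=\sum_{k\ge0}D_n(k)\sum_{j\ge k}p_j$. For i ≥ 1,

$$D_{n+1}(i)=e(i)+\big[g(D_n(i))-g(D_n(i-1))1_{i\ge2}\big],\qquad e(i)=\sum_{j\in\mathbb Z}p_jD_n(i+j).\tag{3}$$

The functions −g and s ↦ p₀s + g(s) are nondecreasing. Hence the map $D_n\mapsto D_{n+1}$ preserves order. Since $D_1=\alpha1_{\{1\}}\ge0=D_0$, the first assertion follows.

For the second, suppose inductively that $D_n$ is nonincreasing on {1, 2, …}. Put $c_k=D_n(k)-D_n(k+1)\ge0$ for k ≥ 1, and $c_\infty=\lim_kD_n(k)\ge0$. Then

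$$D_n=D_n(0)1_{\{0\}}+\sum_{1\le k\le\infty}c_k1_{[1,k]},$$

and therefore

$$e(i)=D_n(0)\big(F(i)-F(i+1)\big)+\sum_{1\le k\le\infty}c_k\big(F(i-k)-F(i)\big).$$

Fix i ≥ 1 and let r = F(i+1)/F(i) ∈ (0,1]. Then

$$e(i+1)-re(i)=D_n(0)\big(rF(i+1)-F(i+2)\big)+\sum_{1\le k\le\infty}c_k\big(F(i+1-k)-rF(i-k)\big).$$

By log-convexity, the first term and all terms with k < i are nonpositive. For k > i the coefficient of $c_k$ is at most 1 − r. For k = i it equals (1 − r)F(0) − p₀ ≤ 1 − r − p₀. Hence

$$e(i+1)-re(i)\le(1-r)D_n(i)-p_0c_i .$$

The bracket in (3) is nonnegative at i, and at i + 1 it is at most $\alpha c_i\le p_0c_i$. Using the first assertion, we obtain

$$D_{n+1}(i+1)-rD_{n+1}(i)\le(1-r)D_n(i)\le(1-r)D_{n+1}(i).$$

Thus $D_{n+1}(i+1)\le D_{n+1}(i)$. ∎

Subtracting r times one equation from the next is a classical device for renewal sequences; compare [7].

Assume the hypothesis of Lemma 4, and for η > 0 put

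$$B_n=\#\{i\ge1:D_n(i)>1+\eta\}.$$

This is finite, because $V_n$ is bounded, and nondecreasing in n. The *η-rule* pays at an opportunity exactly when $i>B_n$, where n is the number of steps remaining afterwards.

**Lemma 5.** *The expected payout of the η-rule in N steps is at least $V_N/(1+\eta)$.*

*Proof.* Let $Q_n$ be the substochastic transition operator of the rule when n steps remain afterwards. Its payouts satisfy $J_{n+1}=Q_nJ_n+\alpha1_{i>B_n}$. By (2) and Lemma 4,

$$V_{n+1}=Q_nV_n+\alpha\max(1,D_n)1_{i>B_n}\le Q_nV_n+(1+\eta)\alpha1_{i>B_n}.$$

Induction gives $V_n\le(1+\eta)J_n$. ∎

## 3. Proof of Theorem 1

### 3.1 Preliminaries

Every strategy satisfies

$$L_t\le x+\overline X_t\quad(t\le\tau),\qquad \int_{[0,\tau\wedge T]}e^{-qt}dL_t=\int_0^\infty qe^{-qt}L_{t\wedge\tau\wedge T}\,dt.\tag{4}$$

In particular V ≤ x + C. Moreover,

$$V(S,x)\uparrow V(T,x)\quad\text{as }S\uparrow T\le\infty.\tag{5}$$

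For T = ∞ this is monotone convergence. For finite T and ρ < ∞, the difference is at most ρ(T − S). For finite T and ρ = ∞, it is at most $E\overline X_{T-S}$, as one sees by paying out the whole surplus at time S.

If L and L̃ are the barrier strategies associated with paths Y and Ỹ, and ε ≥ 0, then

$$L_t\le\sup_{s\le t}Y_s^+,\qquad Y\le\tilde Y+\varepsilon\text{ on }[0,t]\ \Longrightarrow\ L\le\tilde L+\varepsilon\text{ on }[0,t].\tag{6}$$

This is clear for ρ = ∞. For ρ < ∞ it follows from (1), which gives (L − L̃)′ ≤ 0 a.e. on {L > L̃ + ε}. In particular, (1) has at most one solution.

For existence, pay at rate ρ on [j/n,(j+1)/n) if $L_{j/n}<Y_{j/n}$, and pay nothing there otherwise. By Arzelà–Ascoli these paths have subsequential limits. Each limit satisfies (1) at the continuity points of Y. By uniqueness the whole sequence converges, so the solution is adapted.

### 3.2 The approximating walks

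For 0 < h < 1, let $z_h$ be z rounded towards zero to hℤ. Put

$$\gamma_h=\gamma-\int_{|z|\le1}z_h\,\Pi(dz),\qquad a_h^\pm=\frac{\sigma^2}{2h^2}+\frac{\gamma_h^\pm}{h}.$$

Let $\Pi_h$ be the image of $\Pi|_{\{|z|\ge h\}}$ under $z\mapsto z_h$, plus masses $a_h^\pm$ at ±h. Define

$$\Gamma_h\varphi(x)=\int\big(\varphi(x+z)-\varphi(x)\big)\Pi_h(dz).$$

Taylor's formula gives

$$\Gamma_h\varphi(x)=\gamma\varphi'(x)+\tfrac12(\sigma^2+h|\gamma_h|)\varphi''(x)+\int\big(\varphi(x+z_h)-\varphi(x)-z_h\varphi'(x)1_{|z|\le1}\big)\Pi(dz)+O(h).$$

Since $h|z_h|\le z^2$, dominated convergence gives $h|\gamma_h|\to0$. Consequently

$$\Gamma_h\varphi_h(x)\to\Gamma\varphi(x)\tag{7}$$

whenever $\varphi_h\to\varphi$ locally in C³ and $|\varphi_h(y)|\le\text{const}\cdot(1+y^+)$.

Let $\rho_h=\min(\rho,1/h)$. Choose δ = δ(h), with 1/δ an integer, so that $\delta(\Pi_h(\mathbb R)+q+\rho_h/h)\le h$. In Section 2 take

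$$p_j=\delta\,\Pi_h(\{jh\})\quad(j\ne0),\qquad p_{-\infty}=q\delta,\qquad\alpha=\delta\rho_h/h,$$

and let p₀ be the remaining mass. Then p₀ ≥ α. Since K is log-convex, it is continuous, and

$$F(k)=\delta\big(K(kh)+a_h^-1_{k=1}\big),\qquad k\ge1 .$$

Increasing the first term of a log-convex sequence preserves log-convexity, so Lemma 4 applies. Define

$$v^h(t,x)=hV_{\lfloor t/\delta\rfloor}(\lfloor x/h\rfloor).$$

Killing is equivalent to conditioning each step on no killing and discounting step j by $(1-q\delta)^j\le e^{-qj\delta}$. Under the conditioned law, let $X^h_t$ be h times the sum of the first ⌊t/δ⌋ moves. Let $A^h_t$ be h times the number of opportunities in those steps. We need three facts.

**(a)** $X^h\Rightarrow X$ in the Skorokhod topology. Indeed, (7) applied to $e^{i\theta y}$ gives $X^h_1\Rightarrow X_1$. For random walks with a Lévy limit, convergence at time 1 implies functional convergence (Skorokhod's theorem, [9, Theorem 16.14]).

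**(b)** For s < t, $A^h_t-A^h_s\to\rho(t-s)$ in probability, including when ρ = ∞. This follows from the mean and variance of the binomial distribution.

**(c)** For finite T, the variables $\overline X^h_T$ are uniformly integrable along any sequence h → 0. The moves coming from |z| ≤ 1 and from $a_h^\pm$ have mean and second moment O(δ) per step, so their running maximum is bounded in L². The sum of the moves coming from z > 1 is nonnegative and converges in law, with convergence of means. The remaining moves are negative.

By (c), $0\le v^h(t,x)\le x+E\overline X^h_t$ is locally bounded for x ≥ 0. Apply Helly's theorem in t for each rational x > 0, and use concavity in x. Along a subsequence, fixed from now on, $v^h(t,x)\to v(t,x)$ for all t > 0, locally uniformly in x > 0. Put v(t,0) = v(t,0+), and v = 0 for x < 0. By Lemma 4,

$$v(t,\cdot)\text{ is concave on }[0,\infty),\qquad v(t,\cdot)-v(s,\cdot)\text{ is nonnegative and nondecreasing for }s<t.\tag{8}$$

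### 3.3 The upper bound V ≤ v

By (2), for x ≥ h and $0\le\ell\le\rho_h$,

$$\frac{v^h(t+\delta,x)-v^h(t,x)}\delta\ge(\Gamma_h-q)v^h(t,x)+\ell\Big(1-\frac{v^h(t,x)-v^h(t,x-h)}h\Big).$$

Let χ be a smooth probability density supported in (ε,2ε)², and put

$$u(t,x)=\iint v(t+s,x+y)\chi(s,y)\,ds\,dy.$$

Average the preceding inequality in the same way and let h → 0, using (7). We obtain

$$\partial_tu\ge(\Gamma-q)u+\ell(1-\partial_xu)\qquad(t,x\ge0)$$

for every finite ℓ ∈ [0,ρ]. When ρ = ∞, this gives both $\partial_tu\ge(\Gamma-q)u$ and $\partial_xu\ge1$.

The function u is smooth and nonnegative. Up to ruin, $U_{t-}\ge0$, and lump payments move the surplus within [0,∞). By Itô's formula, for any strategy and finite S,

$$e^{-q(t\wedge\tau)}u(S-t\wedge\tau,U_{t\wedge\tau})+\int_{[0,t\wedge\tau]}e^{-qs}dL_s,\qquad 0\le t\le S,$$

is a nonnegative local supermartingale with initial value at most u(S,x). Therefore

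$$V(S,x)\le u(S,x)\le v(S+2\varepsilon,x+2\varepsilon).$$

Let ε ↓ 0 and then S ↑ T. By (5), V(T,x) ≤ v(T,x) for all finite T and all x ≥ 0.

### 3.4 A barrier attains v

Put $b_v(t)=\sup\{x>0:\partial_x^+v(t,x)>1\}\in[0,\infty]$. By (8), this is nondecreasing in t. For fixed η > 0, concavity gives

$$\sup\{x>0:\partial^+_xv(t,x)>1+\eta\}\le\liminf_h hB_{\lfloor t/\delta\rfloor}\le\limsup_h hB_{\lfloor t/\delta\rfloor}\le b_v(t).$$

The left side tends to $b_v(t)$ as η ↓ 0. We can therefore choose $\eta=\eta_h\to0$ so slowly that $hB_{\lfloor t/\delta\rfloor}\to b_v(t)$ for every rational t > 0. By monotonicity, $hB_{n_h}\to b_v(t)$ whenever $n_h\delta\to t$ and t is a continuity point of $b_v$.

Fix T < ∞ and x ≥ 0. Choose $x_h\in h\mathbb Z_+$ with $x_h\to x$ and $v^h(T,x_h)\to v(T,x)$. For x = 0 this is achieved by letting $x_h\to0$ slowly. With N = ⌊T/δ⌋, define

$$\beta(t)=b_v((T-t)-)\ \ (t<T),\qquad\beta(T)=0,\qquad\beta^h(t)=hB_{(N-1-\lfloor t/\delta\rfloor)^+}.$$

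Write $L=L^\beta$, $Y=x+X-\beta$ and $Y^h=x_h+X^h-\beta^h$. Let $L^h$ be the cumulative payments of the $\eta_h$-rule, continued formally after its ruin time $\tau^h$. Thus $L^h$ jumps by h at an opportunity time t exactly when $L^h_{t-}<Y^h_{t-}$.

By Skorokhod representation, we may assume that (a) holds almost surely, and that (b) holds almost surely for rational times. Almost surely X is continuous at T and at every discontinuity of β. Fix such a path. Call t ∈ (0,T) *regular* if X and β are both continuous at t. For regular t, we have $Y^h_{t_h}\to Y_t$ whenever $t_h\to t$. We claim that

$$\limsup_hL^h_t\le L_t\ \text{ for all }t\le T,\qquad L^h_t\to L_t\ \text{ for all but countably many }t\le T.\tag{9}$$

*Case ρ < ∞.* The increments of $L^h$ are bounded by those of $A^h$, and $A^h_t\to\rho t$ uniformly. So every subsequence has a further subsequence converging uniformly to a ρ-Lipschitz function L̃. Let t be regular. If $\tilde L_t<Y_t$, then eventually every opportunity in a fixed neighbourhood of t is used. If $\tilde L_t>Y_t$, then eventually none is. Hence L̃ satisfies (1), and L̃ = L.

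*Case ρ = ∞.* All values lie in hℤ, so $L^h_t\le\sup_{s\le t}(Y^h_s)^+$. If $s_h\to s\le t$, then

$$\liminf\beta^h(s_h)\ge\beta(s),\qquad \limsup X^h_{s_h}\le X_s\vee X_{s-}.$$

Since X and β have no common jump, $\limsup Y^h_{s_h}\le L_t$. This proves the first part of (9). Next, let s < t be regular with $Y_s>y$. Eventually $Y^h>y$ on a fixed neighbourhood of s, over which the increment of $A^h$ tends to infinity. Hence eventually $L^h_t\ge y$. By right-continuity of Y, $\liminf L^h_t\ge L_{t-}$. This proves (9).

Suppose τ < T. By right-continuity, there are intervals arbitrarily close to τ on which U < 0. Each contains a point at which both $X^h$ and $L^h$ converge. Thus in all cases $\limsup(\tau^h\wedge T)\le\tau\wedge T$. By (9) and right-continuity of L,

$$\limsup_hL^h_{t\wedge\tau^h\wedge T}\le L_{t\wedge\tau\wedge T}\qquad(t\ge0).$$

The variables on the left are bounded by the uniformly integrable family $x_h+\overline X^h_T$. Lemma 5, (4) and Fatou's lemma give

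$$v(T,x)\le\limsup_h\,(1+\eta_h)\,E\int_0^\infty qe^{-qt}L^h_{t\wedge\tau^h\wedge T}\,dt\le J_T(x,L^\beta).$$

Together with Section 3.3, this shows that V = v for finite horizons and that β is optimal.

### 3.5 Conclusion

By (5), the properties (8) hold for V on all horizons in (0,∞]. So V(T,·) is concave and b is nondecreasing on (0,∞].

The function b is also left-continuous, including at ∞. Indeed, if 0 < x < b(T), then V(T,x+ε) − V(T,x) > ε for some ε > 0. By (5) this persists for horizons S < T close to T, and then b(S) ≥ x. Hence β(t) = b(T − t).

To bound b, let 0 < x < b(∞), so that V(∞,x) ≥ x. Choose T₀ < ∞ with b(T₀) > x. For T > T₀, (6) shows that the optimal strategy satisfies $L_t\le\overline X_t$ for t ≤ T − T₀. By (4),

$$V(T,x)\le C+xe^{-q(T-T_0)}.$$

Letting T → ∞ gives x ≤ C. Thus b(∞) ≤ C.

Let $L^T$ be the optimal barrier strategy for horizon T, with ruin time $\tau^T$. Let L be the strategy with constant barrier b(∞). By (6), $L^T\to L$ locally uniformly, so $\limsup\tau^T\le\tau$. By (4), (5) and Fatou's lemma, $V(\infty,x)\le J_\infty(x,L)$. Hence L is optimal.

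Finally, let ρ = ∞ and b = b(∞). From x ≥ a, the constant barrier a has value x + M(a). Hence b maximizes M. If some a < b did too, then

$$V(\infty,a)\ge a+M(a)=V(\infty,b)-(b-a).$$

This is impossible, because the slope of V(∞,·) exceeds 1 on (0,b). ∎

## 4. Proof of Theorem 2

Theorem 1 shows that statement 1 implies statements 2 and 3, since shifts of K remain log-convex. From now on assume that K is **not** log-convex. Put

$$G(y)=\int_1^yK(z)\,dz,\qquad\kappa=K\circ G^{-1}.$$

The function κ is nonincreasing and right-continuous. It is not convex. Otherwise K would be locally Lipschitz, and $(\log K)'_+=\kappa'_+\circ G$ would be nondecreasing.

### 4.1 Failure of statement 2

We add rare large upward jumps and let the horizon shrink. The control problem then reduces to maximizing, over y, the function

$$f(a,y)=-aK(y)-G(y)\qquad(a,y>0).$$

Put $f^*(a,x)=\sup_{0<y\le x}f(a,y)$. Since K is nonincreasing,

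$$f(a,y)\le H(a):=\int_{a\wedge1}^1K(z)\,dz,\qquad\int_0^1H(a)\,da=\int_0^1zK(z)\,dz<\infty.\tag{10}$$

Thus $f^*(\cdot,x)$ is finite and convex, hence continuous.

**Step 1: two conflicting capitals.** *There are 0 < s₀ < s and continuity points x₁ < x₂ of K such that*

$$f(a,x_1)<f^*(a,x_1)<f^*(a,x_2)\qquad(s_0\le a\le s).\tag{11}$$

Since κ is not convex, there are y₀ < x₁ < y₂ such that (G(x₁),K(x₁)) lies strictly above the chord of κ between G(y₀) and G(y₂). By right-continuity we may take x₁ to be a continuity point of K. Necessarily K(y₂) < K(x₁), so the chord has slope −1/a₀ for some a₀ > 0.

Consider the two functions

$$a\mapsto f^*(a,x_1)-f(a,x_1),\qquad a\mapsto f(a,y_2)-f(a,x_1).$$

Both are positive at a₀. The first is continuous and nonincreasing, and the second is affine and strictly increasing. So at some s ≥ a₀ the first is positive and strictly smaller than the second. Take any continuity point x₂ ≥ y₂, and take s₀ close to s.

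**The process.** Let Z have downward jump measure ν, no upward jumps, σ = 0 and γ = K(1). Let N be an independent Poisson process of rate 1. For a small horizon T put

$$m=s/T,\qquad X=Z+mN,\qquad a(t)=m(T-t),\qquad\varphi(t,y)=(y+a(t))1_{y\ge0}.$$

A direct calculation gives

$$(\partial_t+\Gamma-q)\varphi(t,y)=f(a(t),y)\qquad(y>0).\tag{12}$$

**Step 2: a lower bound.** *At each continuity point x of K,*

$$\liminf_{T\to0}\,m\big(V(T,x)-x-s\big)\ge I(x):=\int_0^sf^*(a,x)\,da.\tag{13}$$

Let Λ ⊂ (0,x] be a finite set of continuity points of K. For y′ > y, the difference f(a,y′) − f(a,y) is nondecreasing in a. Hence the largest maximizer y(a) of f(a,·) on Λ is nondecreasing in a. Let $y_t$ be the right-continuous version of the nonincreasing step function y(a(t)).

Fix 0 < ε < (min Λ)/2 and put $\theta=\inf\{t:|Z_t|>\varepsilon\}$. Use the following strategy until ruin.

* Pay out each jump of mN immediately.
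* Before θ, also make the deterministic payments that keep $U_t=y_t+Z_t$.
* At T, pay out the remaining surplus.

In the next display L and U exclude the terminal payment. By (12) and Dynkin's formula,

$$E\Big[\int_{[0,\theta\wedge T]}e^{-qt}dL_t+e^{-q(\theta\wedge T)}\varphi(\theta\wedge T,U_{\theta\wedge T})\Big]=x+s+E\int_0^{\theta\wedge T}e^{-qt}f(a(t),y_t+Z_t)\,dt .$$

We compare the φ-term with the actual remaining payoff. They agree on {θ > T}, and both vanish if θ ≤ T and $U_\theta<0$. Two cases remain.

On $\{\theta\le T,\ U_\theta\ge\varepsilon\}$ we have $U_\theta\le x+\varepsilon$. Since Z and N are independent and $\sup_{t\le T}|Z_t|\to0$, the conditional remaining payoff is at least $U_\theta+a(\theta)-o(1)$, uniformly. Separating the large jumps of Z and applying Doob's inequality gives P(θ ≤ T) = O(T). So this case costs o(T).

On $\{\theta\le T,\ 0\le U_\theta<\varepsilon\}$, the process Z has made a downward jump with size in [y − 2ε, y + ε] for some y ∈ Λ. This has probability at most Tω(ε), where

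$$\omega(\varepsilon)=\sum_{y\in\Lambda}\nu[y-2\varepsilon,y+\varepsilon]\to0\qquad(\varepsilon\to0).$$

So this case costs at most (s + ε)Tω(ε).

Multiply by m and change variables from t to a. Bounded convergence shows that the left side of (13) is at least

$$\int_0^s\max_{y\in\Lambda}f(a,y)\,da-s(s+\varepsilon)\omega(\varepsilon).$$

Let ε ↓ 0, and then let Λ increase to a dense subset of (0,x] containing x. Since f(a,·) is right-continuous, (13) follows.

**Step 3: no barrier attains (13) at both x₁ and x₂.** For any strategy, apply Itô's formula to $e^{-qt}\varphi(t,U_t+T^2)$ up to τ ∧ T. This is legitimate because φ(t,· + T²) is smooth on a neighbourhood of [0,∞), where $U_{t-}$ lies. By (10) and φ ≥ 0, the resulting local martingale is bounded below. Using (12), we obtain

$$m\big(J_T(x,L)-x-s\big)\le sT+E\int_0^sR^x_T(a)\,da,\tag{14}$$

where, with t = T − a/m,

$$R^x_T(a)=1_{t<\tau}\,e^{-qt}f(a,U_t+T^2)\le H(a).$$

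Suppose that, along some sequence T → 0, a barrier $\beta_T$ attains V(T,x) at both x = x₁ and x = x₂. For either capital, (13) and (4) give

$$x+s-o(1)\le J_T(x,L^{\beta_T})\le x+E\overline Z_T+mE(\tau\wedge T).$$

Hence a(τ ∧ T) → 0 in probability. Pass to a subsequence along which this holds almost surely for both capitals. For each a ∈ (0,s), the indicator in $R_T^x(a)$ is then eventually 1.

Put $c_T(a)=\inf_{u\le T-a/m}\beta_T(u)$. Almost surely $N_T=0$ for small T, and then the reflection formula gives

$$|U_{T-a/m}-x\wedge c_T(a)|\le2\sup_{u\le T}|Z_u|\to0 .$$

Consider the upper limit of $R^{x_1}_T(a)+R^{x_2}_T(a)$. Along those T with $c_T(a)\le x_1$, it is at most $2f^*(a,x_1)$. Along those with $c_T(a)>x_1$, it is at most $f(a,x_1)+f^*(a,x_2)$. By (13), (14) and Fatou's lemma,

$$I(x_1)+I(x_2)\le\int_0^s\max\big\{2f^*(a,x_1),\ f(a,x_1)+f^*(a,x_2)\big\}\,da .$$

The integrand is at most $f^*(a,x_1)+f^*(a,x_2)$, with strict inequality on [s₀,s] by (11). All the integrals are finite, so this is a contradiction. Thus for all sufficiently small T, no barrier is optimal for X = Z + (s/T)N.

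### 4.2 Failure of statement 3

Consider a Cramér–Lundberg process with premium rate c. If φ vanishes on (−∞,0) and has a right-continuous, locally bounded density φ′ on [0,∞), Fubini's theorem gives

$$(\Gamma-q)\varphi(y)=c\varphi'(y)-\varphi(0)K(y)-(K*\varphi')(y),\qquad y\ge0.\tag{15}$$

Here ∗ denotes convolution on [0,∞).

**Choice of deductible.** There are z < z′ such that κ is differentiable at z and

$$S(z):=\frac{\kappa(z')-\kappa(z)}{z'-z}<\kappa'(z).$$

Otherwise, for each fixed z′ we would have S′ = (S − κ′)/(z′ − z) ≥ 0 almost everywhere. The singular part of dS is also nonnegative, because κ is nonincreasing. So S would be nondecreasing for each z′, and κ would be convex.

Let d = G⁻¹(z) and $K_d=K(d+\cdot)$. The function

$$R(y)=\frac{K_d(0)-K_d(y)}{\int_0^yK_d}$$

is bounded, and sup R > R(0+) ≥ 0. Put a₀ = 1/sup R and

$$k_a(y)=\int_0^yK_d-a\big(K_d(0)-K_d(y)\big)=(1-aR(y))\int_0^yK_d .$$

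Then $k_{a_0}\ge0$, while $k_a$ takes negative values for every a > a₀. Also, there is y₀ > 0 such that $k_a>0$ on (0,y₀] for all a near a₀.

**Choice of premium.** Use deductible d and premium rate c = aK(d), so that (15) holds with $K_d$ in place of K. Put

$$w=\sum_{n\ge1}c^{-n}K_d^{*n},\qquad W(y)=1+\int_0^yw .$$

Then $cw=K_d+K_d*w$, so (Γ − q)W = 0 by (15). Thus W is a multiple of the scale function. Under the constant barrier b, starting from 0, the process

$$e^{-qt}W(U_t)+w(b)\int_0^te^{-qu}dL_u$$

stopped at ruin is a bounded martingale. So this barrier has value 1/w(b) from capital 0, as in [2].

We have w(0) = 1/a and $c(w-1/a)=k_a/a+K_d*(w-1/a)$. Solving this renewal equation gives

$$w-w(0)=\frac{k_a+w*k_a}{ac}.$$

For a near a₀, the right side is positive on (0,y₀]. For a = a₀ it is bounded away from zero on [y₀,∞), because w ≥ q/c. Moreover, w depends continuously on a, locally uniformly in y, and $w(y)\ge(q/c)e^{qy/c}$. Hence for a slightly larger than a₀, we have w(b) > w(0) for every b > 0.

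For such a, the only constant barrier that could be optimal is 0. Its value is φ(x) = x + a. By (15), $(\Gamma-q)\varphi=-k_a$, which is positive on some interval [y, y + ε). Starting from y, pay nothing until the first claim or time ε/c, whichever comes first, and then use barrier 0. By Dynkin's formula this yields strictly more than φ(y). So no constant barrier is optimal. ∎

## 5. Proof of Theorem 3

We prescribe the value function and solve for the claim distribution. The premium rate is 1.

**Construction.** Let χ be smooth and nondecreasing, zero on [0,1], positive on (1,∞), and equal to 1 on [2,∞). Put

$$K_0(y)=e^{-y}+q\chi(y),\qquad k_0(y)=K_0(y)+\int_0^yK_0-1=q\Big(\chi(y)+\int_0^y\chi\Big).$$

Then {k₀ > 0} = (1,∞), and k₀ ≥ q on [2,∞).

Choose smooth nonnegative functions u and k₁ with {u > 0} = O and {k₁ > 0} = P. For λ > 0 put

$$\varphi(x)=1+x+\lambda\int_0^xu\quad(x\ge0),\qquad\varphi(x)=0\quad(x<0).$$

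Let K̃ solve the linear Volterra equation

$$\tilde K+\tilde K*\varphi'=\varphi'+k_0+\lambda k_1\qquad\text{on }[0,3].$$

The solution is smooth, and for λ = 0 it is K₀. Gronwall's inequality and repeated differentiation of the equation show that K̃ → K₀ in $C^{n+1}[0,3]$ as λ → 0.

Let ζ be a smooth cutoff equal to 1 on [0,2] and 0 on [3,∞). Set

$$K=K_0+\zeta(\tilde K-K_0),\qquad\mu=-K'.$$

Choose first q and then λ small. Then μ is positive, equals $e^{-y}$ for y ≥ 3, and is within ε of $e^{-y}$ in Cⁿ. With ν(dy) = μ(y)dy we have K(y) = q + ν(y,∞). The mean claim outflow is

$$\int_0^\infty(K-q)=1-q\int_0^\infty(1-\chi)+o(1)\qquad(\lambda\to0).$$

This is less than 1 for small λ, so the safety loading is positive.

Put k = −(Γ − q)φ. By (15), k = k₀ + λk₁ on [0,2]. On [2,∞),

$$k-k_0=(K-K_0)+\int_0^{\,\cdot}(K-K_0)+\lambda K*u,$$

which tends to zero uniformly as λ → 0. So for small λ we have k ≥ 0 and {k > 0} = P ∪ (1,∞).

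**Verification.** For any strategy L, with continuous part $L^c$, Dynkin's formula and (4) give

$$\begin{aligned}\varphi(x)-J_\infty(x,L)=E\Big[&\int_0^\tau e^{-qt}k(U_t)\,dt+\lambda\int_0^\tau e^{-qt}u(U_t)\,dL^c_t\\&+\lambda\sum_{t\le\tau}e^{-qt}\int_{U_t}^{U_t+\Delta L_t}u(y)\,dy+e^{-q\tau}\varphi(U_\tau)1_{\tau<\infty}\Big].\end{aligned}\tag{16}$$

All four terms are nonnegative. Consider the following rule.

* In O, pay nothing.
* Where k > 0, pay down to the nearest zero of k below the current surplus.
* Elsewhere, pay out the incoming premium.

Between claims, the surplus makes at most one downward jump or rises to the right endpoint of a component of O. It then stays at a point where u = k = 0. So the rule is well defined, and ruin occurs only through a claim. All four terms in (16) vanish under this rule. Hence V = φ, which has the stated properties.

Finally, suppose O and P both accumulate at 1. For example, they may be the subsets of (0,1) where sin(1/(1 − y)) is positive and negative, respectively. A strategy with finitely many bands acts in a single way on some interval (1 − ε′,1): it pays a lump sum at every point there, or at none.

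In the first case, start at a point of O in that interval; the third term of (16) is then positive. In the second case, start at a point of P in that interval; the first term is then positive. In neither case is the strategy optimal. ∎
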